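\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\auth}{{\rm Aut}_{\rm hol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Entire maps commuting with simple derivations]{On entire maps commuting with simple derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A=\C[x_1,\ldots,x_n]$. We regard a derivation $D$ of $A$ as a polynomial vector field on $\C^n$. It is \emph{simple} if $0$ and $A$ are its only stable ideals. For $n=2$, the \emph{Shamsuddin derivations} are the derivations $\partial_x+(ay+b)\partial_y$ with $a,b\in\C[x]$.

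A holomorphic map $\varphi:\C^n\to\C^n$ \emph{commutes} with $D$ if
\[D(f\circ\varphi)=(Df)\circ\varphi,\qquad f\in A.\]
The polynomial automorphisms with this property form the isotropy group $\aut(D)$, and the holomorphic ones form a group $\auth(D)$ containing it. We call a holomorphic map \emph{nondegenerate} if its differential is surjective at some point.

Mendes and Pan \cite[Thm. 1]{MP} proved that $\aut(D)$ is trivial for every simple derivation in two variables; the Shamsuddin case is due to Baltazar \cite{Ba}. Later, Cousin, Mendes and Pan \cite{CMP} showed that the associated foliation has finitely many birational symmetries. In $n\geq 2$ variables, simple Shamsuddin derivations still have trivial isotropy \cite{BL}, and Montagard, Pan and Rittatore \cite{MPR} showed that for any simple $D$ the identity component of $\aut(D)$ is unipotent of dimension at most $n-2$.

All these results concern algebraic symmetries. Here we assume neither that the symmetry is algebraic nor that it is invertible. In the plane we obtain the following:

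\begin{thm}\label{thm1}
For a simple derivation $D$ of $\C[x,y]$, exactly one of the following holds:

a) The identity is the only nondegenerate holomorphic map $\C^2\to\C^2$ commuting with $D$. In particular, $\auth(D)$ is trivial.

b) $D$ is conjugate to a Shamsuddin derivation by a polynomial automorphism. In this case $D$ is holomorphically conjugate to $\partial_x$, and $\auth(D)$ is infinite dimensional.
\end{thm}

Together with Baltazar's result, this contains the theorem of Mendes and Pan over $\C$.

To pass to higher dimension we need to isolate what is linear in a derivation. Let $D$ be a derivation of a $\C$-domain $B$ with fraction field $L$, and let $F$ be a $D$-stable field with $\C\subset F\subset L$. We say that $D$ is \emph{linear over} $F$ if every $f\in B$ satisfies an equation
\[D^kf+a_1D^{k-1}f+\cdots+a_kf=0,\qquad a_i\in F.\]
We say that $D$ is \emph{totally nonlinear} if this happens only when $L$ is algebraic over $F$.

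Now let $D$ be a simple derivation of $A$. Put $B_0=A$ and $B_{i+1}=A\cap F_{i+1}$, where $F_{i+1}$ is the smallest $D$-stable field, algebraically closed in the fraction field of $B_i$, over which $D|_{B_i}$ is linear. We shall see that these fields exist and that the chain $B_0\supset B_1\supset\cdots$ stops. We call its last term the \emph{core} of $D$. Thus $A$ is obtained from the core by solving linear differential equations finitely many times. Our main result is:

\begin{thm}\label{thm2}
Let $D$ be a simple derivation of $\C[x_1,\ldots,x_n]$ and let $\varphi:\C^n\to\C^n$ be a nondegenerate holomorphic map commuting with $D$. Then $f\circ\varphi=f$ for every $f$ in the core of $D$. In particular, if $D$ is totally nonlinear, then $\varphi=id$.
\end{thm}

The core contains nonconstant polynomials unless the flow of $D$ is defined for all complex times (Remark \ref{rem1}). Totally nonlinear simple derivations exist for every $n\geq2$, and the core cannot in general be replaced by a larger ring (Examples \ref{exa1} and \ref{exa2}).

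Theorems \ref{thm1} and \ref{thm2} are deduced in the last section from the next statement, which does not involve simplicity.

\begin{thm}\label{thm3}
Let $U$ be a smooth irreducible quasi-affine variety, $D$ a totally nonlinear derivation of $\calo(U)$, and $D'$ any polynomial vector field on $\C^N$. Let $\varphi:\C^N\to U$ be a nondegenerate holomorphic map such that $D'(f\circ\varphi)=(Df)\circ\varphi$ for all $f\in\calo(U)$. Then each $f\circ\varphi$ is a polynomial, whose degree is bounded independently of $\varphi$.
\end{thm}

For instance, a holomorphic conjugacy between two polynomial vector fields on $\C^n$, one of which is totally nonlinear, is a polynomial automorphism.

Let us indicate where the tools come from. Theorem \ref{thm3} is an analogue of the theorem of Kobayashi and Ochiai \cite{KO} on maps to varieties of general type, with the positivity supplied by $D$ instead of the canonical bundle. Our analytic estimates are of the kind used by Carlson and Griffiths \cite{CG}, and Nevanlinna theory was applied to algebraic vector fields on $(\C^*)^n$ by Anders\'en \cite{An}. The proof alternates two operations on spaces of pluricanonical forms. Differentiating along $D$ creates local positivity, which we detect with a theorem of Ein, K\"uchle and Lazarsfeld \cite{EKL}. Passing to an adjoint system spends this positivity to halve the growth of the pull-back by $\varphi$. The degrees stay bounded in the process, and this is impossible when $\varphi$ is transcendental.

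We do not determine how $\auth(D)$ acts outside the core. We also leave open the following question: does Theorem \ref{thm3} hold for all maps with Zariski dense image?

\section{Totally nonlinear derivations}\label{sec2}

In this section and the next, $U$ is a smooth irreducible quasi-affine variety of dimension $d\geq1$, and $D$ is a derivation of $B=\calo(U)$. We extend $D$ to $L=\C(U)$ and to an algebraic closure $\bar L$.

Let $\xi\neq0$ be a $\C$-derivation of $\bar L$. By the Wronskian criterion, a subset of $\bar L$ spans a space of dimension at most $\rho$ over $\ker\xi$ if and only if it is killed by a nonzero operator of order at most $\rho$ in $\bar L[\xi]$. We call $\xi$ \emph{admissible} if, for every $f\in B$, the elements $D^kf$, $k\geq 0$, span a finite dimensional space over $\ker\xi$.

\begin{lem}\label{lem-field}
Among the $D$-stable fields, algebraically closed in $L$, over which $D$ is linear, there is a smallest one. Moreover, $D$ is totally nonlinear if and only if there is no admissible derivation.
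\end{lem}

\begin{proof}
Let $\calt$ be the smallest $\bar L$-space of derivations of $\bar L$ which contains the admissible ones and is stable under brackets and under $[D,\cdot\,]$. Let $\cald$ be the ring of differential operators generated by $\bar L$ and $\calt$, filtered by order. Then $\gr\cald$ is the symmetric algebra of $\calt$.

Fix $f\in B$ and let $I\subset\cald$ be the left ideal killing all the $D^kf$. The derivation $[D,\cdot\,]$ preserves $I$, hence $\gr I$, hence its radical. Gabber's theorem \cite{Ga} states that if a filtered ring has a commutative noetherian $\mathbb Q$-algebra as associated graded ring, then $\sqrt{\gr I}$ is closed under the Poisson bracket for every left ideal $I$. So $\calt\cap\sqrt{\gr I}$ is stable under brackets and under $[D,\cdot\,]$. It contains the admissible derivations, so it equals $\calt$. Therefore $\cald/I$ has finite dimension over $\bar L$. As for any linear differential system of finite rank, the solutions of $I$ in $\bar L$ then form a finite dimensional space over the field of constants $\bar F=\bigcap_{\xi\in\calt}\ker\xi$.

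The field $\bar F$ is algebraically closed and stable under $D$ and ${\rm Gal}(\bar L/L)$. Hence it is the algebraic closure of $F=\bar F\cap L$, and it is linearly disjoint from $L$ over $F$. So $D$ is linear over $F$. If $D$ is linear over $F'$, then all nonzero $F'$-derivations of $\bar L$ are admissible, so the elements of $F$ are algebraic over $F'$. Finally, $F=L$ if and only if $\calt=0$.
\end{proof}

A \emph{form of weight} $j\geq0$ is a regular section of $K_U^{\otimes j}$, on which $D$ acts by Lie derivative. A \emph{system} is a nonzero finite dimensional space $V$ of forms of the same weight. It is \emph{birational} if the quotients of its elements generate $L$. We put
\[V(k)=V+DV+\cdots+D^kV,\qquad V(\infty)=\bigcup_kV(k),\]
and denote by $V\cdot W$ the span of the products of elements of two systems.

A \emph{family of curves} on $U$ consists of an irreducible variety $U'$, \'etale over $U$, and a smooth surjective morphism $\pi:U'\to S$ whose fibers are irreducible curves. We embed $\C(U')$ in $\bar L$, take a derivation $\xi\neq 0$ killing $\C(S)$, and call the family admissible if $\xi$ is. The \emph{rank} of a space of forms is the dimension of its span over $\C(S)$. By the Wronskian criterion, the rank is at most $\rho$ if and only if the restriction to every fiber has dimension at most $\rho$, and it is enough to check this on a Zariski dense set of fibers. We set
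\[\nu(\rho)=((d+1)\rho)^{d+1}.\]

\begin{lem}\label{lem-rank}
If $V(\nu(\rho))$ has rank at most $\rho$, then so does $V(\infty)$.
\end{lem}

\begin{proof}
Dividing by a fixed form, identify forms of the given weight with elements of $L$. Then $D$ acts as a first order operator. Let $I_k$ be the $\bar L$-space of differential operators of order at most $\rho$ on $\bar L$ that kill $V(k)$. Since $\dim I_0\leq\binom{\rho+d}{d}\leq\nu(\rho)$, we have $I_k=I_{k+1}$ for some $k\leq\nu(\rho)$. If $P\in I_{k+1}$, then $[D,P]\in I_k=I_{k+1}$, so $PD=DP-[D,P]$ kills $V(k+1)$ and $P\in I_{k+2}$. Hence the sequence is constant from $k$ on, and the Wronskian criterion applies.
\end{proof}

Fix a smooth projective compactification $\bar U$ of $U$ whose boundary is a divisor. A \emph{model} is a smooth projective variety with a birational morphism onto $\bar U$. A prime divisor $\Gamma$ on a model is \emph{at infinity} if its image does not meet $U$.

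\begin{lem}\label{lem-flow}
Let $V$ be a birational system such that $V(\infty)$ has rank at most $\rho$ for a family of curves $\pi:U'\to S$, and let $\nu=\nu(\rho)$. Then at least one of the following holds:

a) The family is admissible. Moreover, each point of a dense Zariski open subset of $S$ has a neighborhood $S_0$ such that the trajectories in $U$ of almost all points of $\pi^{-1}(S_0)$ are defined on a common disc $\Delta$ centered at $0$.

b) There is a divisor $\Gamma$ at infinity with two properties. First, if $\eta$ is a form of any weight such that $(\C\eta)(\infty)$ has finite rank, then $\eta$ has no pole along $\Gamma$. Second, there are $g_0,\ldots,g_{d-1}\in V(\nu)$ such that $\ord_\Gamma g_0=0$ and $g_1/g_0,\ldots,g_{d-1}/g_0$ are algebraically independent on $\Gamma$.
\end{lem}

\begin{proof}
The system $V$ maps $U$ birationally to a projective variety. Choose a homogeneous polynomial $q$ in the elements of $V$, nonzero as a form, such that the inverse map is regular with values in $U$ wherever $q\neq0$. Take a general $y_0\in S$ and a point of $\pi^{-1}(y_0)$ where $q\neq0$. Choose a small polydisc $S_0\times\Delta'$ around this point, with coordinates $(y,s)$ such that $\pi=y$. Choose a disc $\Delta$ such that, for $t\in\Delta$, the flow $\theta_t$ of $D$ is defined on this polydisc and $\theta_t^*q$ has no zero there. Put $\Omega=\pi^{-1}(S_0)$.

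We first extend the flow. Let $W$ be a $D$-stable space of forms of finite rank, and let $u_1,\ldots,u_k\in W$ be a basis of its span over $\C(S)$. Suppose that the $u_i$ are independent on the fiber over some $y\in S_0$. Then $\det(u_i(y,s_l))\neq0$ for suitable $s_1,\ldots,s_k\in\Delta'$. Near $y$, Cramer's rule gives the coefficients of any $f\in W$ in this basis as fixed holomorphic combinations of the values $f(\cdot,s_l)$. Applying this to each term of $\theta_t^*f=\sum_i t^iD^if/i!$, we get
\begin{equation}\label{eq-ft}
f_t:=\theta_t^*f=\sum_i a_i(t,y)u_i,
\end{equation}
with $a_i$ holomorphic for $t\in\Delta$. This extends $f_t$ holomorphically to $\Delta\times\pi^{-1}(S_1)$, where $S_1$ is the complement of a proper analytic subset of $S_0$. For $W=V(\infty)$ we may assume $S_1=S_0$, since $y_0$ is general.

As $V$ is birational, the flow therefore extends to a meromorphic map $\Theta$ from $\Delta\times\Omega$ to any model, and $f_t=\Theta(t,\cdot)^*f$. The map $\Theta$ is holomorphic with values in $U$ near $\{0\}\times\Omega$ and wherever $q_t\neq0$.

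Suppose first that, for every general $y_0$, the map $\Theta$ is holomorphic with values in $U$ outside an analytic set of codimension at least $2$. This set projects to a set of measure zero in $\Omega$, which gives the second part of a). For $f\in B$, the function $f\circ\Theta$ extends holomorphically to $\Delta\times\Omega$. Write $f=p/q^k$ with $p$ a homogeneous polynomial in $V$, and fix a fiber $C\subset\Omega$. By (\ref{eq-ft}), the functions $p_t/q_t^k$ on $C$ are rational of bounded degree. They have no poles on $C$, so they lie in a finite dimensional space independent of $t$. The same is true of their derivatives at $t=0$, which are the $D^if|_C$. By Baire's theorem one bound for this dimension holds on a Zariski dense set of fibers, so the family is admissible.

Otherwise, for some $y_0$ there is an irreducible hypersurface $H\subset\{q_t=0\}$ whose general point is sent to $\bar U\setminus U$. It contains no curve $\{t\}\times\pi^{-1}(y)$, by the choice of $\Delta$, and it does not meet $\{0\}\times\Omega$. Hence, near a general point $P=(t_0,z_0)$ of $H$ and in new coordinates $(y,s)$ around $z_0$, it has an equation $t=\tau(y,s)$ with $\partial_s\tau\neq0$.

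Use these coordinates to write forms as functions. Take $f_0,\ldots,f_d\in V$ with the $f_i/f_0$, $i\geq 1$, algebraically independent. Let $J(t,y,s)$ be the determinant whose $i$-th row consists of $(f_i)_t$ and its $d$ partial derivatives in $(y,s)$. It is not identically zero, so near $P$ it is a unit times $(t-\tau)^\kappa$ for some $\kappa\geq0$. Fix $y$. By (\ref{eq-ft}), all entries of the determinant lie, as functions of $s$, in a space of dimension at most $(d+1)\rho$ independent of $t$. So the functions $J(t,y,\cdot)$ lie in a space of dimension at most $\nu$. For every $s$ in an open set, this space has an element vanishing to order exactly $\kappa$ at $s$, namely $J(\tau(y,s),y,\cdot)$. Its Wronskian is not identically zero, so $\kappa<\nu$.

Now $\partial_t^\kappa J(P)\neq0$ and $\partial_tf_t=(Df)_t$. By the Leibniz rule there are $g_0,\ldots,g_d\in V(\nu)$ whose analogous determinant does not vanish at $P$. After reordering, $(g_0)_{t_0}(z_0)\neq0$ and the functions $(g_i/g_0)\circ\Theta(t_0,\cdot)$, $1\le i\le d$, are local coordinates at $z_0$. We may assume that the first $d-1$ of them are independent on $H\cap\{t=t_0\}$.

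The valuation $g\mapsto\ord_H(g\circ\Theta)$ of $L$ is centered in $\bar U\setminus U$, and we have just seen that its residue field has transcendence degree $d-1$. By Zariski's lemma \cite[Lemma 2.45]{KM} it is a multiple of $\ord_\Gamma$ for a divisor $\Gamma$ at infinity on some model $Y$. For general $P$, the map $\Theta$ into $Y$ is holomorphic at $P$ and the $g_i/g_0$ are regular at $\Theta(P)\in\Gamma$. Hence $\Theta(t_0,\cdot)$ is a local biholomorphism from $(\Omega,z_0)$ to $(Y,\Theta(P))$. This gives $\ord_\Gamma g_0=0$. If $(\C\eta)(\infty)$ has finite rank, then $\eta_t$ is holomorphic at a general point of $H$, so $\eta$ has no pole along $\Gamma$. Thus b) holds.
\end{proof}

We now introduce adjoint systems. For a system $V$ of weight $j$ put $\ord_\Gamma V=\min_{f\in V}\ord_\Gamma f$. If $c>0$ is rational and $cj$ is an integer, let $V^{[c]}$ be the space of forms $\eta$ of weight $1+cj$ such that
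\[\ord_\Gamma\eta+1\geq c\,\ord_\Gamma V\]
for all prime divisors $\Gamma$ on all models. It is finite dimensional.

This condition can be checked on one model. Say that $Y$ \emph{resolves} $V$ if the divisor $Z=\sum_{\Gamma\subset Y}(\ord_\Gamma V)\Gamma$ has simple normal crossing support and $V$ generates the line bundle $M=jK_Y-Z$. Then $Z$ is effective over $U$, and $M$ is nef and big when $V$ is birational. A form $\eta$ of weight $1+cj$ belongs to $V^{[c]}$ as soon as
\begin{equation}\label{eq-adj}
\dv\eta\geq cZ-\Sigma
\end{equation}
for a reduced simple normal crossing divisor $\Sigma$ on $Y$. Indeed, write $c=a/b$ and let $f\in V$ generate $M$ at a given point. Near that point $\eta^b/f^a$ is a logarithmic $b$-canonical form, so it has poles of order at most $b$ on every higher model. Conversely, all elements of $V^{[c]}$ satisfy (\ref{eq-adj}) if $\Sigma$ contains the support of $Z$ and the divisors at infinity of $Y$.

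If $V$ is birational then $V^{[d+1]}\neq0$. Indeed, for $f_i\in V$ the form $f_0^{d+1}\,d(f_1/f_0)\wedge\cdots\wedge d(f_d/f_0)$ is a regular section of $K_Y+(d+1)M$.

We say that a birational system is \emph{$s$-positive} if the Seshadri constant of $M$ at a very general point is at least $s$. This means that $M-sE$ is nef on the blow-up of that point, where $E$ is the exceptional divisor. We use the Kawamata--Viehweg theorem \cite[\S9.1]{La}: $H^1(Y,K_Y+\lceil Q\rceil)=0$ for a nef and big $\mathbb Q$-divisor $Q$ whose fractional part has simple normal crossing support. The next lemma is a standard application of it (compare \cite[Prop. 1.3]{EKL}).

\begin{lem}\label{lem-adj}
If $V$ is $s$-positive and $cs>2d$, then $V^{[c]}$ is a birational system.
\end{lem}

\begin{proof}
On the blow-up of two very general points of $Y$, the divisor $cM-dE_1-dE_2$ is the average of the nef and big divisors $cM-2dE_i$. By vanishing, the sections of $K_Y+\lceil cM\rceil$ separate the two points, so they define a birational map. These sections are the rational forms with $\dv\eta\geq\lfloor cZ\rfloor$. They are regular on $U$ and satisfy (\ref{eq-adj}).
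\end{proof}

The point of the following proposition is that $\nu$ does not depend on $V$.

\begin{pro}\label{pro-key}
Assume that $D$ is totally nonlinear. Let $s\geq1$ be an integer, $\rho=(ds)^d$ and $\nu=\nu(\rho)$. For a birational system $V$ put
\[W=V(\nu)^{[d+1]},\qquad V^\sharp=V(\nu)\cdot W(\nu).\]
Then $V^\sharp$ is $s$-positive.
\end{pro}

\begin{proof}
We use \cite[Thm. 3.1]{EKL}: a nef line bundle on a projective variety has Seshadri constant at least $s$ at a very general point, provided that it has degree at least $(es)^e$ on every subvariety of dimension $e\geq1$ not contained in some fixed countable union of proper subvarieties.

Suppose that $V^\sharp$ is not $s$-positive, and apply this theorem to the projective variety onto which $V^\sharp$ maps $U$ birationally. Taking hyperplane sections, we see that its curves of degree less than $\rho$ do not lie in a countable union of proper subvarieties. So some irreducible family of such curves is dominant. Passing to a dominant subfamily of dimension $d-1$ and shrinking, we get a family of curves on $U$ for which $V^\sharp$ has rank at most $\rho$. The factors $V(\nu)$ and $W(\nu)$ have rank at most $\rho$ too, and so do $V(\infty)$ and $W(\infty)$ by Lemma \ref{lem-rank}.

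By Lemma \ref{lem-field} the family is not admissible, so Lemma \ref{lem-flow} provides $\Gamma$ and $g_0,\ldots,g_{d-1}$ as in b). In particular $\ord_\Gamma V(\nu)=0$. Let $Y$ be a model which resolves $V(\nu)$ and on which $\Gamma$ is smooth, with $Z$ and $M$ as above. Then
\[g_0^{d+1}\,d(g_1/g_0)\wedge\cdots\wedge d(g_{d-1}/g_0)\]
defines a nonzero regular section of $K_\Gamma+(d+1)M|_\Gamma$. Since $H^1(Y,K_Y+(d+1)M)=0$, it lifts to a section of $K_Y+\Gamma+(d+1)M$. The lift is a rational form $\eta$ with $\dv\eta\geq(d+1)Z-\Gamma$ and $\ord_\Gamma\eta=-1$. As $\Gamma$ is at infinity, $\eta$ is regular on $U$, so $\eta\in W$ by (\ref{eq-adj}). But $W(\infty)$ has finite rank, so by b) the form $\eta$ has no pole along $\Gamma$: contradiction.
\end{proof}

\section{Growth of entire maps}\label{sec3}

Let $\varphi$ and $D'$ be as in Theorem \ref{thm3}. If $\eta\neq0$ is a form, then $\varphi^*\eta$ is a nonzero holomorphic tensor on $\C^N$; we denote its euclidean norm by $\|\varphi^*\eta\|$. For a system $V$, let $\|\varphi^*V\|$ be the maximum of these norms over a basis. For $r\geq1$ let $T_V(r)$ be the mean of $\log\|\varphi^*V\|$ on the sphere $\|z\|=r$. It is well defined up to $O(1)$. It is bounded below by plurisubharmonicity, and $T_{V\cdot W}\leq T_V+T_W+O(1)$.

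As usual, $m(r,u)$ is the mean of $\log^+|u|$ on the same sphere. We write $\cale$ for any function of the form
\[C\log r+C\sum m(r,\partial_iu/u)+O(1).\]
Here the sum is finite, each $u$ is a nonzero element of the field generated by the functions $g\circ\varphi$, $g\in L$, and their first partial derivatives, and \emph{the constant $C$ does not depend on $\varphi$}.

\begin{lem}\label{lem-growth}
We have $T_{V(1)}\leq T_V+\cale$. If $V^{[c]}\neq0$, then $T_{V^{[c]}}\leq c\,T_V+\cale$.
\end{lem}

\begin{proof}
Let $\eta\in V$. The tensor $\varphi^*D\eta$ is the Lie derivative of $\varphi^*\eta$ along $D'$. So on the sphere of radius $r$ we have
\[\|\varphi^*D\eta\|\leq C\,r^{\deg D'}\,\|\varphi^*\eta\|\Big(1+\sum|\partial_iu/u|\Big),\]
where $u$ runs over the nonzero coefficients of $\varphi^*\eta$. This gives the first assertion.

For the second, choose $Y$ and $\Sigma$ so that (\ref{eq-adj}) holds for all $\eta\in V^{[c]}$. Cover $Y$ by finitely many small compact sets. On each of them we may assume that some $f\in V$ generates $M$, and that there are local coordinates $w_1,\ldots,w_d\in L$ with $\Sigma\subset\{w_1\cdots w_d=0\}$. There, (\ref{eq-adj}) bounds $|\eta|$ by a constant times $|f|^c\,|dw_1\wedge\cdots\wedge dw_d|/|w_1\cdots w_d|$. Hence, outside a proper analytic subset of $\C^N$,
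\[\|\varphi^*\eta\|\leq C\,\|\varphi^*V\|^c\sum\Big\|\varphi^*\Big(\frac{dw_1}{w_1}\wedge\cdots\wedge\frac{dw_d}{w_d}\Big)\Big\|,\]
the sum being over the cover. It remains to take logarithms and means.
\end{proof}

Let $\deg V\geq0$ be the largest order of pole of an element of $V$ along a component of $\bar U\setminus U$. There is a constant $a$, depending only on $D$ and $\bar U$, such that
\begin{equation}\label{eq-deg}
\begin{gathered}
\deg V(1)\leq\deg V+a,\qquad \deg V^{[c]}\leq c\deg V+1,\\
\deg(V\cdot W)\leq\deg V+\deg W.
\end{gathered}
\end{equation}

\begin{lem}\label{lem-lower}
Given $f\in B$ and $k\geq0$, there is an integer $l$, independent of $\varphi$, such that $m(r,f\circ\varphi)\leq l\,T_V+O(1)$ for every birational system $V$ of weight $2$ with $\deg V\leq k$.
\end{lem}

\begin{proof}
Take $f_0,\ldots,f_d\in V$ with the $f_i/f_0$, $i\geq 1$, algebraically independent. Multiply the monomials of degree $l$ in the $f_i$ by $1,f,\ldots,f^l$. This gives more than $l^{d+1}/d!$ sections of the $l$-th power of a line bundle on $\bar U$ that depends only on $f$ and $k$. The space of such sections has dimension $O(l^d)$. So, for some $l$ depending only on $f$ and $k$, there is a relation $\sum_{i=0}^ep_if^i=0$, where the $p_i$ are homogeneous of degree $l$ in $V$ and $p_e\neq0$. It implies
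\[\|\varphi^*p_e\|\max(1,|f\circ\varphi|)\leq C\,\|\varphi^*V\|^l.\]
The mean of $\log\|\varphi^*p_e\|$ is bounded below, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}}.
Put $c=1/(2d+5)$ and fix an integer $s>2d/c$. If $V$ is a birational system of weight $2$, then the system $V^\sharp$ of Proposition \ref{pro-key} has weight $2d+5$ and is $s$-positive. By Lemma \ref{lem-adj}, $V'=(V^\sharp)^{[c]}$ is again a birational system of weight $2$. Since $(d+2)c<1/2$, Lemma \ref{lem-growth} and (\ref{eq-deg}) give
\begin{equation}\label{eq-half}
T_{V'}\leq\tfrac12T_V+\cale,\qquad \deg V'\leq\tfrac12\deg V+b,
\end{equation}
where $b$ does not depend on $V$.

Let $h_1,\ldots,h_e\in B$ generate $L$, with $h_1,\ldots,h_d$ algebraically independent; any given $f\in B$ may be included in this list. Put $T=\sum_im(r,h_i\circ\varphi)$ and
\[V_0=(dh_1\wedge\cdots\wedge dh_d)^{2}\cdot\langle1,h_1,\ldots,h_e\rangle,\qquad V_{j+1}=V_j'.\]
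Writing $dh_i=h_i\cdot dh_i/h_i$, we get $T_{V_0}\leq3T+\cale$. By (\ref{eq-half}) the degrees of the $V_j$ are bounded. So Lemma \ref{lem-lower} gives a constant $l$, independent of $j$ and $\varphi$, such that for each $j$
\[T\leq l\,T_{V_j}+O(1)\leq3l\,2^{-j}\,T+\cale.\]
Fixing $j$ with $2^j\geq6l$, we obtain $T\leq\cale$.

The lemma of the logarithmic derivative \cite{Vi} says that for a nonzero meromorphic function $u$ on $\C^N$, with characteristic function $T(r,u)$,
\[m(r,\partial_iu/u)=O(\log^+T(r,u)+\log r)\]
as $r\to\infty$ outside a set of finite measure. It also gives $T(r,\partial_iu)=O(T(r,u)+\log r)$ outside such a set. Hence $T\leq\cale$ yields $T=O(\log^+T+\log r)$, and so $T=O(\log r)$, along a sequence $r\to\infty$. Therefore the entire functions $h_i\circ\varphi$ are polynomials.

Now all the functions $u$ are rational, so $m(r,\partial_iu/u)=O(1)$. The inequality $T\leq\cale$ becomes $\sum_i\deg(h_i\circ\varphi)\leq C$, with $C$ independent of $\varphi$.
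\qed

\section{Holomorphic isotropy of simple derivations}\label{sec4}

From now on $D$ is a simple derivation of $A$, with local flow $\theta_t$. Let $R(x)\in(0,\infty]$ be the radius of convergence of $t\mapsto\theta_t(x)$. It is lower semicontinuous. By the Cauchy--Hadamard formula, $-\log R$ is plurisubharmonic or identically $-\infty$.

Let $F$ be a $D$-stable field, algebraically closed in $\C(x_1,\ldots,x_n)$, with transcendence basis $g_1,\ldots,g_d$. Let $\omega$ be a polynomial $d$-form with coprime coefficients which is proportional to $dg_1\wedge\cdots\wedge dg_d$. Its Lie derivative along $D$ is a multiple of $\omega$, and the factor is a polynomial by coprimality. Hence the coefficients of $\omega$ generate a $D$-stable ideal, and $\omega$ vanishes nowhere. So $F$ defines a nonsingular foliation of $\C^n$ of codimension $d$, preserved by the flow. We call $F$ \emph{good} if $R$ is constant on every leaf.

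\begin{lem}\label{lem-quot}
Let $F$ be good. There are a smooth quasi-affine variety $U$, with $\calo(U)=A\cap F$ and $\C(U)=F$, and a smooth surjective morphism $\gamma:\C^n\to U$ whose fibers are the leaves. Both $U$ and the leaves are acyclic with coefficients in any field. If the trajectory of $\gamma(x)$ in $U$ is defined on $|t|<r$, then $R(x)\geq r$.
\end{lem}

\begin{proof}
Let $S$ be a smooth variety with function field $F$. A general fiber of $\C^n\dashrightarrow S$ is irreducible. Its closure is invariant by the foliation and has dimension $n-d$, so it is a leaf. After shrinking $S$, the closure of the graph therefore injects into $\C^n$, and by Zariski's main theorem it is identified with a Zariski open set $X^\circ$. Shrinking $S$ again, $X^\circ\to S$ is a topologically locally trivial fibration \cite[Cor. 5.1]{Ve} whose fibers are leaves.

For $r>0$, the set $\{R>r\}$ is open and is a union of leaves. If $|t|<r/3$, then $\theta_t$ sends it into $\{R>2r/3\}$, where $\theta_{-t}$ is defined. So $\theta_t$ maps each of its leaves onto a leaf. By simplicity every germ of trajectory is Zariski dense. Hence any two given points are moved into $X^\circ$ by $\theta_t$, for all small $t\neq0$. It follows that the space of leaves $Q$ is a Hausdorff complex manifold and that $\C^n\to Q$ is a fiber bundle.

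We argue as Borel and Serre do in \cite{BS}. The fiber is connected, so $Q$ is simply connected. Fix a field of coefficients, and let $a$ and $b$ be the top degrees in which $Q$ and the fiber have nonzero homology. The term $E^2_{a,b}\neq0$ of the spectral sequence of the bundle survives, so $a=b=0$. In particular a leaf has no first cohomology, so its invertible regular functions are constant.

Let $p/q\in F^*$ with $p,q\in A$ coprime. From $q\,dp\wedge\omega=p\,dq\wedge\omega$ we see that $p$ divides $dp\wedge\omega$, so $\{p=0\}$ is a union of leaves. Then $p$ is invertible, hence constant, on a general leaf, and $p\in F$. Thus $F$ is the fraction field of $B=A\cap F$.

For $g_1,\ldots,g_d\in B$ write $dg_1\wedge\cdots\wedge dg_d=J\omega$ with $J\in A$. These polynomials $J$ generate a nonzero $D$-stable ideal, so finitely many of them have no common zero. Take a normal finitely generated subalgebra $B'\subset B$, with fraction field $F$, containing the corresponding $g_i$. The morphism $\gamma:\C^n\to{\rm Spec}\,B'$ has rank $d$ everywhere, so it induces an immersion of $Q$. A normal variety is locally analytically irreducible, so this immersion is a local biholomorphism. It is injective over a dense open set and $Q$ is Hausdorff, so it is injective. Its image $U$ is constructible and open, hence Zariski open, and it is smooth. The elements of $B$ are rational and holomorphic on $U$, so $\calo(U)=B$.

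Finally, $R$ descends to a positive lower semicontinuous function on $U$, which is bounded away from zero on compact sets. So the trajectory of $x$ can be continued along every path in a disc on which the trajectory of $\gamma(x)$ is defined. The monodromy theorem gives the last assertion.
\end{proof}

\begin{lem}\label{lem-good}
Let $F$ be good, and let $F'\subset F$ be the field given by Lemma \ref{lem-field} for the restriction of $D$ to $B=\calo(U)$. Then $F'$ is good.
\end{lem}

\begin{proof}
Complete a transcendence basis of $F'$ to one of $F$ by adding $w_1,\ldots,w_e$. Each $\partial/\partial w_i$ defines an admissible family of curves on $U$. We apply Lemma \ref{lem-flow} to this family and to a system $V\subset B$ which contains $1$ and embeds $U$ in an affine space.

Suppose that b) holds. Then no element of $B$ has a pole along $\Gamma$. Let $X$ be the normalization of ${\rm Spec}\,\C[V(\nu)]$, which contains $U$ as an open set. By the second property in b), the center of $\Gamma$ on $X$ is a prime divisor, and it does not meet $U$. As $X$ is normal and affine, some rational function has a pole along this divisor and along no other. That function belongs to $B$: contradiction.

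So a) holds. By Lemma \ref{lem-quot}, the function $-\log R$ on $U$ is bounded above almost everywhere on $\pi^{-1}(S_0)$, hence everywhere there, being plurisubharmonic. A subharmonic function bounded above on an irreducible algebraic curve is constant. So, on a dense Zariski open subset of $U$, the function $R$ is locally independent of $w_1,\ldots,w_e$.

Consequently, in any foliated chart of $\C^n$ for the foliation of $F'$, the function $-\log R$ is constant on almost every plaque. Plurisubharmonic functions that agree almost everywhere are equal, so it is constant on every plaque.
\end{proof}

The field $F_0=\C(x_1,\ldots,x_n)$ is good. By the last two lemmas and induction, the fields $F_i$ of the introduction exist and are good, and $B_i=\calo(U_i)$ with $U_i$ as in Lemma \ref{lem-quot}. The chain stops because the dimension drops at each strict inclusion. The restriction of $D$ to the core is totally nonlinear. The core is moreover maximal with this property:

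\begin{lem}\label{lem-core}
Let $U$ be a smooth irreducible quasi-affine variety with a totally nonlinear derivation $\delta$, and let $\sigma:\calo(U)\to A$ be an injective homomorphism with $\sigma\delta=D\sigma$. Then the image of $\sigma$ lies in the core.
\end{lem}

\begin{proof}
Suppose that the image lies in $B_i$ but not in $B_{i+1}$. Then $\sigma$ defines a dominant rational map $U_i\dashrightarrow U$. Consider the admissible families of curves on $U_i$ used in the proof of Lemma \ref{lem-good}. Their derivations have common kernel $F_{i+1}$ in $F_i$, so the general curve of one of them is not contracted. A suitable subfamily of dimension $\dim U-1$ still dominates $U$, and after shrinking it is a family of curves on $U$. For $f\in\calo(U)$, the functions $\sigma(\delta^kf)=D^k\sigma(f)$ span spaces of bounded dimension on these curves. So this family is admissible, contrary to Lemma \ref{lem-field}.
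\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}}.
Let $B=\calo(U)$ be the core and $\gamma:\C^n\to U$ the corresponding morphism. We may assume $\dim U\geq1$. By Theorem \ref{thm3} applied to $\gamma\circ\varphi$, the formula $\sigma(f)=f\circ\varphi$ defines an injective homomorphism $B\to A$ commuting with $D$. By Lemma \ref{lem-core}, $\sigma(B)\subset B$. Theorem \ref{thm3} also applies to the iterates of $\varphi$, so for each $f\in B$ the degrees of the $\sigma^k(f)$ are bounded. Hence $\sigma$ is a locally finite automorphism of $B$.

No nonzero locally finite derivation $\xi$ of $B$ commutes with $D$. Indeed, a polynomial in $\xi$ killing $f$ would kill all the $D^kf$, so $\xi$ would be admissible. Applying this to the logarithm of the unipotent part of $\sigma$, we see that $\sigma$ is semisimple. Then $B$ is graded by the subgroup $\Lambda\subset\C^*$ generated by the eigenvalues of $\sigma$, and $D$ preserves the grading. Finitely many eigenvectors generate $\C(U)$, so $\Lambda$ is finitely generated. A nonzero homomorphism $\Lambda\to\mathbb Z$ would give a nonzero diagonalizable derivation commuting with $D$. So $\Lambda$ is finite and $\sigma$ has finite order.

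The morphism $\gamma\circ\varphi$ is constant on the fibers of $\gamma$, so $\sigma$ comes from an automorphism of $U$. If $\sigma\neq id$, some power $\tau$ of $\sigma$ has prime order $p$. The manifold $U$ is acyclic modulo $p$, so $\tau$ has a fixed point by Smith's theorem \cite[Chap. III]{Br}. We conclude with the fixed point principle of \cite{Ba, MP}. The polynomials $\tau(f)-f$, $f\in B$, have a common zero and generate a $D$-stable ideal of $A$, so they all vanish. This contradiction shows that $\sigma=id$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm1}}.
If $D$ is totally nonlinear, then a) holds by Theorem \ref{thm2}. Otherwise $F_1$ has transcendence degree $0$ or $1$.

If $F_1=\C$, then $D$ is locally finite. Its eigenvectors generate stable ideals, so they are constant, and $D$ is locally nilpotent. But a locally nilpotent derivation of $\C[x,y]$ kills a nonconstant polynomial, which contradicts simplicity.

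So $U_1$ and the fibers of $\C^2\to U_1$ are smooth acyclic curves, that is, affine lines. By the Abhyankar--Moh--Suzuki theorem, a polynomial with a reduced fiber isomorphic to $\C$ is a coordinate \cite{AM}. We may thus assume $B_1=\C[x]$. By simplicity $Dx\in\C[x]$ is a nonzero constant, and we rescale $x$ to get $Dx=1$. If $Dy$ had degree $e\geq2$ in $y$, then $D^ky$ would have degree $k(e-1)+1$ in $y$, and $D$ would not be linear over $\C(x)$. Hence $D=\partial_x+(ay+b)\partial_y$ with $a,b\in\C[x]$.

For such a derivation let $\alpha$ be a primitive of $a$, and put
\[w=ye^{-\alpha(x)}-\int_0^xb(s)e^{-\alpha(s)}\,ds.\]
Then $(x,w)$ are global holomorphic coordinates in which $D=\partial_x$. So $\auth(D)$ consists of the maps $(x,w)\mapsto(x+h(w),\lambda w+\mu)$, with $h$ entire, $\lambda\in\C^*$ and $\mu\in\C$. In particular a) and b) exclude each other.
\qed

\begin{rem}\label{rem1}
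The core equals $\C$ if and only if $R\equiv\infty$. Indeed, if the field $\C$ is good, then $R\equiv\infty$ by the last assertion of Lemma \ref{lem-quot}. Conversely, if $R\equiv\infty$, then Theorem \ref{thm2} applies to the maps $\theta_t$, so $D$ kills the core.
\end{rem}

We end with two examples.

\begin{exa}\label{exa1}
For odd $k$, the derivation $\partial_x+(y^2+x^k)\partial_y$ is simple \cite{MMN}. Its solutions $y=-u'/u$, where $u''+x^ku=0$, may have poles, so it is not conjugate to a Shamsuddin derivation. By the proof of Theorem \ref{thm1} it is totally nonlinear. More generally, for $n\geq2$ consider
\[D=\partial_x+\sum_{i=1}^{n-1}(y_i^2+x^{2i-1})\partial_{y_i}.\]
The equations $u''+x^{2i-1}u=0$ have differential Galois group ${\rm SL}_2$ and distinct slopes at infinity. By the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Ka} their joint group is ${\rm SL}_2^{n-1}$, which is transitive on $({\mathbb P}^1)^{n-1}$. So a nonzero $D$-stable ideal contains a nonzero element of $\C[x]$, and hence contains $1$. Thus $D$ is simple. By Lemma \ref{lem-core} its core contains every $\C[x,y_i]$, so $D$ is totally nonlinear and $\auth(D)$ is trivial.
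\end{exa}

\begin{exa}\label{exa2}
Let $D=\partial_x+(y^2+x)\partial_y+(xz+1)\partial_z$. Comparing degrees in $y$ and then in $x$ shows that $Dh=xh+1$ has no solution in $\C[x,y]$. So $D$ is simple by Shamsuddin's criterion \cite[Thm. 13.2.1]{No}. It is linear over $\C(x,y)$, and by Lemma \ref{lem-core} its core is $\C[x,y]$. The maps
\[(x,y,z)\mapsto(x,y,z+ce^{x^2/2}),\qquad c\in\C,\]
commute with $D$, and the polynomials fixed by all of them are exactly those in the core.
\end{exa}

\end{document}
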